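\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\rev}{\mathrm{rev}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\rgt}{\mathrm{right}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cut}{\vec\delta}

\begin{document}
\title{A Short Proof of the $O(\mathrm{diameter}\cdot n\log n)$ Bound for
Multiple-Source Single-Sink Maximum Flow in Directed Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Klein and Mozes showed that a maximum flow from many sources to one sink in a
directed planar graph can be found in $O(\mathrm{diameter}\cdot n\log n)$ time.
We give a short proof, using an augmenting-path algorithm that takes the sources
one at a time and is analyzed by a single monotone crossing number per dart.
\end{abstract}

\section{Introduction}

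Planar graphs have had flow algorithms of their own since the work of Ford and
Fulkerson~\cite{FF56}. With one source and one sink, a maximum flow in a
directed planar graph with $n$ nodes can be found in $O(n\log n)$
time~\cite{BK09,Erickson10}. Several sources are harder to handle, because
joining them to a common new source may destroy planarity~\cite{MN95}. Klein and
Mozes~\cite{KM11} proved the following bound for this case.

\begin{theorem}\label{thm:main}
Let $G$ be a directed planar embedded graph with $n$ nodes and nonnegative real
capacities, and let $D$ be the diameter of its face-vertex incidence graph. For
any set $S$ of sources and any sink $t\notin S$, a maximum flow from $S$ to $t$
can be computed in $O(D\cdot n\log n)$ time.
\end{theorem}

Since $D$ is at most two more than twice the diameter of $G$, the bound also
holds with the ordinary diameter in place of $D$.

This paper gives a simpler proof of Theorem~\ref{thm:main}. We run the usual
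single-source pivoting algorithm for each source in turn, and carry its spanning
trees over from one source to the next. The flow is feasible at all times, the
graph never changes, and all ties are broken arbitrarily. The analysis rests on
one observation. A pivot changes a path of the dual tree by adding to it a cut
directed towards $t$. Hence the crossing number of that path with \emph{any}
fixed walk that ends at $t$ can only go up, whichever source is being served. To
count the pivots of a dart, we start the walk at the tail of that dart. The only
tools we import are planar duality, Dijkstra's algorithm, and dynamic trees.

\subsection{Applications}

Klein and Mozes~\cite{KM11} motivate the problem by image segmentation, where
each pixel of a grid has its own source and the sink is attached to the border.
For a $p\times q$ grid we have $D=O(\min\{p,q\})$. More generally, $D=O(k)$ for a
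$k$-outerplanar embedding, so the running time for such graphs is
$O(kn\log n)$.

\subsection{Related Work}

The algorithm of~\cite{KM11} begins with a flow that exceeds the capacities. It
repairs negative cycles in the dual, contracts the corresponding cuts, pieces
together a preflow, and finally turns the preflow into a flow. Its pivots must be
chosen leafmost. They are counted using an invariant, right-shortness, whose
preservation depends on a lemma from Klein's multiple-source shortest-path
algorithm~\cite{Klein05}. None of these ingredients is needed here. Klein has
recently simplified the analysis of that shortest-path algorithm~\cite{Klein26},
but does not treat the flow problem.

Algorithms based on separators solve the problem in $O(n^{1.5}\log n)$
time~\cite{BW10,KM10} and, even with many sinks, in $O(n\log^3 n)$
time~\cite{BKMNW17}, later improved by a factor of $(\log\log n)^2$~\cite{GK18}.
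For integer capacities at most $U$, a recent randomized algorithm for general
graphs takes $O(n\log^{O(1)}(nU))$ expected time on sparse
inputs~\cite{NearLinear26}. These bounds do not imply Theorem~\ref{thm:main} when
$D$ is small.

Most of the parts we use are known. The initial circulation is that of
Hassin~\cite{Hassin81} and of Khuller, Naor and Klein~\cite{KNK93}. The inner loop
is the algorithm of Borradaile and Klein~\cite{BK09}, as reformulated by
Erickson~\cite{Erickson10}. Borradaile and Wulff-Nilsen~\cite{BW10} showed that
the sources may be saturated one at a time, since saturated cuts stay saturated.
Erickson's analysis is the closest to ours. He observed that, with one source
$s$, a pivot raises by one the crossing numbers of the affected tree paths with a
fixed $s$-to-$t$ path. Bounding the winding of a simple path about a curve that
meets few faces is the last step in~\cite{KM11}; see also~\cite{BH13}. What we
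add is that Erickson's monotonicity holds for all walks to the sink at once. It
therefore survives a change of source, and the walk can be chosen separately for
each dart.

\section{Preliminaries}

As in~\cite{KM11}, the graph $G$ is connected and has no self-loops or parallel
edges, so it has fewer than $3n$ edges. Each edge has two opposite \emph{darts},
$d$ and $\rev(d)$. Each dart has a capacity $c(d)\ge 0$, which is zero if the input
has no arc in that direction. A function on darts is extended to sets and paths
of darts by summation. For a set $X$ of nodes, $\cut(X)$ is the set of darts that
leave $X$.

Let $\lft(d)$ and $\rgt(d)$ be the faces on the two sides of $d$. The dual $G^*$
has the faces of $G$ as its nodes and has the same darts as $G$; in $G^*$, the
dart $d$ goes from $\lft(d)$ to $\rgt(d)$. The \emph{face-vertex incidence graph}
joins each face to the nodes on its boundary. We use two standard facts
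(see~\cite{Whitney33,BK09}).

\begin{description}
\item[(P1)] For each face $g$, the darts $d$ with $\lft(d)=g$, each taken once,
form a closed walk in $G$ through all the nodes incident to $g$. Dually, for each
node $v$, the darts with tail $v$ form a closed walk in $G^*$.
\item[(P2)] If $T$ is a spanning tree of $G^*$, the edges not in $T$ form a
spanning tree $\tau$ of $G$. For a dart $d$ of an edge of $\tau$, let $X_d$ be the
node set of the component of $\tau-d$ that contains $\tail(d)$. Then $\cut(X_d)$
consists of $d$ and the darts of the path in $T$ from $\rgt(d)$ to $\lft(d)$.
\end{description}

Our trees $T$ are rooted, and the \emph{darts of $T$} are those directed away from
the root. Each face other than the root is entered by one of them, its
\emph{parent dart}. We write $T[z]$ for the path from the root to the face $z$. A
face counts as its own ancestor and descendant.

\subsection{Flow}

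Let $f$ be a real function on darts with $f(\rev(d))=-f(d)$. The \emph{outflow} of
a node $v$ is $f(\cut(\{v\}))$. We call $f$ a \emph{feasible flow} if
$f(d)\le c(d)$ for all $d$, and the outflow is nonnegative at each source and zero
at each node outside $S\cup\{t\}$. Its \emph{value} is the total outflow of the
sources. The value equals $f(\cut(X))$ for every $X$ with $S\subseteq X$ and
$t\notin X$.

The \emph{residual capacity} of $d$ is $c(d)-f(d)$, and $d$ is \emph{saturated} if
this is zero. To \emph{push} $\Delta$ along a path is to add $\Delta$ to $f$ on its
darts and subtract $\Delta$ on their reverses.

\subsection{Crossing Numbers}

For a walk $Q$ in $G$, let $\pi_Q(d)$ be the number of times $Q$ uses $d$ minus the
number of times it uses $\rev(d)$. Thus $\pi_Q(\rev(d))=-\pi_Q(d)$. For a path $R$
in $G^*$, the sum $\pi_Q(R)$ is the \emph{crossing number} of $R$ with $Q$.

For a set $X$ of nodes, $\pi_Q(\cut(X))$ is the number of times $Q$ leaves $X$ minus
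the number of times it enters $X$. So if $Q$ goes from $v$ to $t$ and $t\notin X$,
then
\begin{equation}\label{eq:cut}
\pi_Q(\cut(X))=
\begin{cases}
1 & \text{if } v\in X,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\section{The Algorithm}

Algorithm~\ref{alg:main} maintains a feasible flow $f$ and a rooted spanning tree
$T$ of $G^*$ whose darts are all saturated. Throughout, $\tau$ denotes the
spanning tree of $G$ formed by the edges not currently in $T$.

\begin{algorithm}[h]
\caption{Maximum flow from $S$ to $t$ in $G$ with capacities $c$}\label{alg:main}
\begin{algorithmic}[1]
\STATE let $T$ be a shortest-path tree of $G^*$ with lengths $c$, rooted at any
face $r$, and let $\dist(\cdot)$ be the distances from $r$ \label{l:tree}
\STATE $f(d):=\dist(\rgt(d))-\dist(\lft(d))$ for every dart $d$ \label{l:init}
\FOR{each source $s\in S$}
\LOOP
\STATE let $P$ be the $s$-to-$t$ path in $\tau$ \label{l:path}
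\STATE let $\hat d$ be a dart of $P$ of minimum residual capacity $\Delta$
\STATE push $\Delta$ along $P$ \label{l:push}
\IF{$\rgt(\hat d)$ is an ancestor of $\lft(\hat d)$ in $T$} \label{l:test}
\STATE leave the loop and go on to the next source \label{l:exit}
\ENDIF
\STATE in $T$, replace the parent dart of $\rgt(\hat d)$ by $\hat d$ \label{l:pivot}
\ENDLOOP
\ENDFOR
\STATE return $f$
\end{algorithmic}
\end{algorithm}

Each iteration saturates a dart $\hat d$ on the tree path from the current source
to the sink. If $\hat d$ closes a directed cycle with darts of $T$, that cycle is a
saturated cut, and the source is finished. Otherwise $\hat d$ enters $T$ in
Line~\ref{l:pivot}; we call this a \emph{pivot on $\hat d$}. The amount $\Delta$ may
be zero.

Because $\hat d$ lies on the $s$-to-$t$ path in $\tau$, the set $X_{\hat d}$ of (P2),
taken before the pivot, satisfies
\begin{equation}\label{eq:side}
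s\in X_{\hat d},\qquad \tail(\hat d)\in X_{\hat d},\qquad t\notin X_{\hat d}.
\end{equation}

\section{Correctness and Analysis}

We first check that the algorithm maintains what it claims to.

\begin{lemma}\label{lem:inv}
After Line~\ref{l:init}, at all times $T$ is a spanning tree of $G^*$ rooted at $r$,
and $f$ is a feasible flow that saturates every dart of $T$.
\end{lemma}

\begin{proof}
Initially $f(d)\le c(d)$ by the triangle inequality, with equality on the darts of
the shortest-path tree. By (P1), the outflow of each node is a sum of differences
of $\dist(\cdot)$ around a closed walk, so it is zero.

A push keeps $f$ feasible by the choice of $\Delta$, saturates $\hat d$, and changes
$f$ on no edge of $T$. In a pivot, $\rgt(\hat d)$ is not an ancestor of
$\lft(\hat d)$, and in particular is not $r$. The pivot thus detaches the subtree of
$\rgt(\hat d)$ and hangs it from a face outside that subtree by a saturated dart.
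\qed
\end{proof}

\subsubsection{Correctness}
Termination will follow from Lemma~\ref{lem:pivots}.

\begin{lemma}\label{lem:max}
The flow returned by the algorithm is maximum.
\end{lemma}

\begin{proof}
Let $Y_s$ be the set $X_{\hat d}$ at the moment when Line~\ref{l:exit} is reached for
the source $s$. By~\eqref{eq:side}, $s\in Y_s$ and $t\notin Y_s$. By (P2), $\cut(Y_s)$
consists of $\hat d$ and the tree path from $\rgt(\hat d)$ down to its descendant
$\lft(\hat d)$. All these darts are saturated.

They stay saturated. Indeed, a later push with $\Delta>0$ follows a path that has no
saturated dart and ends at $t$. Such a path cannot leave $Y_s$, so it never visits
$Y_s$.

The set $Y=\bigcup_{s\in S}Y_s$ contains $S$ but not $t$, and each dart that leaves $Y$
leaves some $Y_s$. Hence the final flow has value $f(\cut(Y))=c(\cut(Y))$, which no
feasible flow can exceed. \qed
\end{proof}

\subsubsection{Efficient Implementation}
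A dynamic-tree data structure~\cite{ST83,AHLT05} maintains a forest on $O(n)$ nodes,
with a weight on each of the two darts of every edge. It supports each of the
following in $O(\log n)$ amortized time: inserting or deleting an edge, testing
whether two nodes are connected, finding a minimum-weight dart on the path from one
node to another, and adding $-\Delta$ to the weights of the darts of such a path and
$\Delta$ to those of their reverses.

As in~\cite{BK09,Erickson10}, we store $\tau$ in this way, with residual capacities
as weights. This implements Lines~\ref{l:path}--\ref{l:push}. We store $T$ in a second
such structure, together with a table of parent darts. For the test in
Line~\ref{l:test}, note that $y$ is an ancestor of $x$ exactly when $y=r$, or $x$ and
$y$ are still connected when the parent edge of $y$ is temporarily deleted. A pivot
deletes one edge and inserts one edge in each tree. The dart $e$ that leaves $T$ is
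saturated, so $e$ and $\rev(e)$ enter $\tau$ with weights $0$ and $c(e)+c(\rev(e))$. At
the end, $f$ equals $c$ on the darts of $T$, and is read from the weights on the edges
of $\tau$.

Each iteration therefore takes $O(\log n)$ amortized time. Dijkstra's algorithm in
Line~\ref{l:tree}, building the two structures, and reading off $f$ take $O(n\log n)$
time in all.

\subsubsection{Running-Time Analysis}
Each iteration either finishes a source or performs a pivot, so it remains to count
pivots. We show that crossing numbers with a suitable walk are small, and then that
pivots drive them upwards.

\begin{lemma}\label{lem:walk}
For every node $v$ there is a $v$-to-$t$ walk $Q$ in $G$ such that $|\pi_Q(R)|\le D/2$
for every simple path $R$ in $G^*$.
\end{lemma}

\begin{proof}
Let $v=v_0,g_1,v_1,\dots,g_k,v_k=t$ be a shortest path in the face-vertex incidence
graph, so $2k\le D$. By (P1), there is a walk $Q_i$ from $v_{i-1}$ to $v_i$ that repeats
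no dart and has $g_i$ on the left of each of its darts. In $G^*$, the darts of $Q_i$
leave $g_i$ and their reverses enter $g_i$. A simple path $R$ leaves $g_i$ at most once
and enters it at most once, so $|\pi_{Q_i}(R)|\le 1$. Let $Q$ be the concatenation of
$Q_1,\dots,Q_k$. Then $|\pi_Q(R)|\le k$. \qed
\end{proof}

\begin{lemma}\label{lem:pivots}
Over the whole execution, there are at most $D$ pivots on any one dart.
\end{lemma}

\begin{proof}
Fix a dart $d$. Let $z=\rgt(d)$, and let $Q$ be the walk from $\tail(d)$ to $t$ given by
Lemma~\ref{lem:walk}. The integer
\[
\Phi=\pi_Q(T[z])
\]
always lies between $-D/2$ and $D/2$. It suffices to show that no pivot decreases $\Phi$
and that each pivot on $d$ increases it by one.

Consider a pivot on a dart $\hat d$, for any source, and put $x=\lft(\hat d)$ and
$y=\rgt(\hat d)$. If $z$ is not a descendant of $y$, then $T[z]$ does not change.
Otherwise the prefix $T[y]$ of $T[z]$ is replaced by $T[x]$ followed by $\hat d$. In terms
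of the trees before the pivot, the change in $\Phi$ is then
\[
\pi_Q(\hat d)+\pi_Q(T[x])-\pi_Q(T[y])\;=\;\pi_Q(\cut(X_{\hat d})).
\]
The equality is (P2): the common prefix of $T[x]$ and $T[y]$ cancels, which leaves $\hat d$
and the path in $T$ from $y$ to $x$. By~\eqref{eq:side}, $t\notin X_{\hat d}$, so
by~\eqref{eq:cut} the change is $1$ if $\tail(d)\in X_{\hat d}$ and $0$ otherwise. Thus
$\Phi$ never decreases. When $\hat d=d$, we have $z=y$ and $\tail(d)\in X_{\hat d}$, so
$\Phi$ increases by one. \qed
\end{proof}

There are fewer than $6n$ darts, so the algorithm stops after at most $6nD+|S|$ iterations,
and takes $O(D\cdot n\log n)$ time. With Lemma~\ref{lem:max}, this proves
Theorem~\ref{thm:main}.

\end{document}
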